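# An exact empirical Bayes confidence interval of optimal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Fay–Herriot model with $m$ small areas, Yoshimori and Lahiri (2014) constructed an empirical Bayes confidence interval that is always shorter than the direct interval and has coverage error $O(m^{-3/2})$ at each fixed model variance $A>0$. We remove the coverage error altogether. Once $m$ exceeds a constant, our nonrandomized interval has coverage exactly $1-\alpha$ for all regression coefficients and all $A\ge0$, and it is strictly shorter than the direct interval for every sample. Its expected length exceeds that of the Bayes interval by the smallest possible order throughout $0\le A<\infty$. This order is $m^{-1/4}$ at $A=0$. At fixed $A>0$ it is $m^{-1}$, and the constant is locally minimax. We also show that an equivariant interval that is exact and always shorter exists if and only if there are at least three residual degrees of freedom and the area has leverage below one.

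## 1. Introduction

The area level model of Fay and Herriot (1979) relates direct survey estimates $y_j$ to small area means $\theta_j$ in two stages.

*The Fay–Herriot model.* Independently for $j=1,\dots,m$,

- Level 1: $y_j\mid\theta_j\sim N(\theta_j,D_j)$;
- Level 2: $\theta_j\sim N(x_j'\beta,A)$.

The variances $D_j>0$ and the vectors $x_j\in\mathbb R^p$, $p<m$, are known. The hyperparameters $\beta\in\mathbb R^p$ and $A\ge0$ are unknown.

Fix an area $i$ and $\alpha\in(0,1)$, and put $z=\Phi^{-1}(1-\alpha/2)$. The coverage of an interval $I=I(y)$ is $P(\theta_i\in I\mid\beta,A)$, computed under both levels. We call $I$ *exact* if its coverage equals $1-\alpha$ for all $\beta$ and all $A\ge0$.

The direct interval $I_i^D: y_i\pm z\sqrt{D_i}$ is exact, but it ignores the other areas. If the hyperparameters were known, one would use the Bayes interval
$$I_i^B:\ (1-B_i)y_i+B_ix_i'\beta\pm z\sigma_i(A),\qquad B_i=\frac{D_i}{A+D_i},\quad \sigma_i^2(A)=\frac{AD_i}{A+D_i}.$$
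We call $I$ *always shorter* if its length satisfies $|I(y)|<2z\sqrt{D_i}$ for every $y$.

Cox (1975) substituted estimates of $\beta$ and $A$ into $I_i^B$. His interval is always shorter, with coverage error of order $m^{-1}$. Morris (1983) widened it to allow for the estimation of the hyperparameters. The error was reduced by analytical calibration in Datta et al. (2002) and Basu, Ghosh and Mukerjee (2003). The parametric bootstrap reaches $O(m^{-3/2})$ [Chatterjee, Lahiri and Li (2008); see also Chen, Hirose and Lahiri (2024)]. Hall and Maiti (2006) obtained $O(m^{-3})$ for a calibrated interval centered at the regression estimate. These refinements come with no guarantee of being always shorter.

Yoshimori and Lahiri (2014) combined the two properties. They used an adjusted residual likelihood estimator of $A$ in the Cox interval, which keeps it always shorter and gives coverage error $O(m^{-3/2})$ for fixed $A>0$. Hirose (2017) simplified the adjustment, and Sen, Hirose and Lahiri (2025) found a matching prior for these intervals. The order of the coverage error is the same in all three papers.

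Some finite sample results are also known. For equal $D_j$ and known prior mean, He (1992) showed that recentering $I_i^D$ at a James–Stein estimator raises its coverage for every $A$; see Casella and Hwang (2012). The intervals of Burris and Hoff (2020) are exact even conditionally on $\theta_i$, but they are longer than $I_i^D$ for outlying $y_i$.

We construct a single interval that (i) is exact, (ii) is always shorter, (iii) has excess length of optimal order for all $A\ge0$, and (iv) attains the optimal constant in the $m^{-1}$ term of the expected length for $A>0$.

Exactness comes from writing the conditional coverage as $1-\alpha$ plus an unbiased estimator of zero. Generating such estimators by a differential operator is the $D$ method of Wijsman (1958). We carry it out with the identity of Stein (1981) and the semigroup solution of Stein's equation [Barbour (1990)]. The main task is to choose the estimator of zero so that the resulting tests invert to an interval with properties (ii)–(iv).

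Section 2 lists notation and conditions. Section 3 gives the interval and the main theorem. Section 4 gives the matching lower bounds and determines how many areas are needed. Proofs are in the Appendices.

## 2. Notation and regularity conditions

We use the following notation:

- $X=(x_1,\dots,x_m)'$, of rank $p$, with leverages $q_j=x_j'(X'X)^{-1}x_j$;
- $D=\operatorname{diag}(D_1,\dots,D_m)$, $V=AI+D$ and $\nu_i=x_i'(X'V^{-1}X)^{-1}x_i$;
- $g_{2i}=B_i^2\nu_i$ and $g_{3i}=2D_i^2/\{(A+D_i)^3\operatorname{tr}(V^{-2})\}$;
- $\operatorname{Ex}(I;\beta,A)=E|I|-2z\sigma_i(A)$, the excess length of $I$;
- $\gamma=1-\alpha$, $\bar\Phi=1-\Phi$, $t_+=\max(t,0)$ and $\chi(v)=v^2/(1+v^2)$.

An interval is *equivariant* if $I(y+X\beta_1)=I(y)+x_i'\beta_1$ for all $\beta_1$. Excess length will be measured against
$$\rho_m(A)=\frac{(1+A)^{1/2}}{m(A+m^{-1/2})^{3/2}},\qquad 
\Gamma_i(A)=\frac{z}{\sigma_i}\Big\{g_{2i}+g_{3i}+\frac{z^2B_i^4}{2\sigma_i^2\operatorname{tr}(V^{-2})}\Big\}.$$

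*Regularity conditions.* For a constant $d$ that does not depend on $m$:

- R1: $d^{-1}\le D_j\le d$ for all $j$;
- R2: $\max_j q_j\le d/m$ (so that $p\le d$).

These are the conditions on variances and leverages used by Yoshimori and Lahiri (2014). We do not need their condition $A>0$.

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\alpha$ and $d$, and $\asymp$ denotes two-sided bounds with such constants. In the construction and the proofs we divide the data by $\sqrt{D_i}$, so that $D_i=1$, and we write $\sigma(A)=\{A/(1+A)\}^{1/2}$.

## 3. An exact empirical Bayes confidence interval

The construction uses a small constant $\eta$ and large constants $\kappa$ and $M$.

*Step 1: reduction.* Let $J_0$ consist of the first $\lceil\sqrt m\,\rceil$ areas other than $i$, and let $J$ consist of the remaining areas other than $i$. The areas in $J_0$ serve only to choose weights. Let $\Pi$ project onto the orthogonal complement of the columns of $X_{J_0}$, and take the moment estimator of Prasad and Rao (1990),
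$$\tilde A=\big[\{y_{J_0}'\Pi y_{J_0}-\operatorname{tr}(\Pi D_{J_0})\}/\operatorname{tr}\Pi\big]_+ .$$
Put $\tilde V=\tilde AI+D_J$ and $k=\tilde V^{-1}X_J(X_J'\tilde V^{-1}X_J)^{-1}x_i$. Let the columns of $K$ be an orthonormal basis of the orthogonal complement of $k$ and the columns of $X_J$, chosen so that $K'D_JK=\operatorname{diag}(d_1,\dots,d_n)$. Define
$$\Theta=\theta_i-k'y_J,\qquad Y=y_i-k'y_J,\qquad r=(1+|k|^2)^{1/2}K'y_J .$$
We have $X_J'k=x_i$ and $K'k=K'D_Jk=0$. Hence, given $y_{J_0}$, the variables
$$e=Y-\Theta\sim N(0,1),\qquad \Theta\sim N(0,\tau),\qquad r_j\sim N(0,\tau+\lambda_j)\tag{3.1}$$
are independent. Here $\tau=A(1+|k|^2)+k'D_Jk$ is unknown, while $\lambda_j=(1+|k|^2)d_j-k'D_Jk$ is known. With weights $w_j\propto(\tilde A+d_j)^{-2}$ that sum to one, set
$$a=\sum_jw_j(r_j^2-\lambda_j),\qquad S_1=\sum_jw_j^2r_j^2,\qquad S_2=\sum_jw_j^2\lambda_jr_j^2 .$$
The statistic $a$ is unbiased for $\tau$ and may be negative.

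*Step 2: a Cox-type interval.* Let $\delta=M/\sqrt m$, and define the following functions of $a$:
$$s=\sqrt{a^2+\delta^2},\quad \ell=\sqrt{s+s^2},\quad b=\sqrt{\ell^2-a},\quad \omega=\frac b\ell,\quad \varepsilon=\frac Mm(1+s^{-2}).$$
Our starting interval for $\Theta$ is $I^0:(bY\pm z\ell)/(1+b)$. If $\delta$ were $0$ and $a>0$, this would be the Cox interval.

*Step 3: the correction.* For real $t$, write $u=t/\ell$ and $v=u/\kappa$. With subscripts denoting partial derivatives, define
$$\Psi(\mu,T)=\Phi\Big(\frac{z-\mu}{\sqrt T}\Big)+\Phi\Big(\frac{z+\mu}{\sqrt T}\Big)-1,\qquad h(u,\omega)=-\int_0^1\Psi_\mu(xu,\,1-x^2+\omega^2x^2)\,dx,$$
$$H(t,a)=\frac1\ell\Big\{(1-\varepsilon)h(u,\omega)+\varepsilon\frac{\gamma u}{u^2+\kappa^2}\Big\},\qquad R=2S_1tH_a+2S_2H_{at},$$
$$Q(t)=\frac{\gamma a}{\kappa^2\ell^2}\,\frac{1-v^2}{(1+v^2)^2}-\frac R\varepsilon .\tag{3.2}$$

*Step 4: the interval.* Let $F=(1-\varepsilon)F_0+\varepsilon F_1$, where
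$$F_0(t)=\Phi\Big(\frac{u-z}{\omega}\Big),\qquad F_1(t)=\frac\alpha2+\gamma\chi(v_+)+\eta\arctan v+\frac{Q(0)}2-Q(t_+).$$
The proposed interval is
$$I_i^*=k'y_J+\{t:\ F(t)\le\Phi(Y-t)\le1-F(-t)\}.\tag{3.3}$$

**Theorem 1.** *There are constants $\eta,\kappa,M,m_0$, depending only on $\alpha$ and $d$, such that under R1–R2 and for $m\ge m_0$ the set $I_i^*$ is an equivariant closed interval with the following properties.*

*(i) For all $\beta$ and all $A\ge0$,*
$$P(\theta_i\in I_i^*\mid\beta,A)=1-\alpha,$$
*and each of the two tail probabilities equals $\alpha/2$.*

*(ii) For every $y$, $\ 0<|I_i^*|<2z\sqrt{D_i}$.*

*(iii) For all $\beta$ and all $A\ge0$, $\ \operatorname{Ex}(I_i^*;\beta,A)\le C\rho_m(A)$.*

*(iv) Uniformly in $\beta$ and in $A$ in compact subsets of $(0,\infty)$,*
$$\operatorname{Ex}(I_i^*;\beta,A)=\Gamma_i(A)+o(m^{-1}).$$

**Remark 1.** With $F_0$ in place of $F$, (3.3) returns the translate of $I^0$. The conditional coverage of $I^0$ can be extremely close to $0$ or $1$, so an additive correction need not leave it a probability. The component $F_1$ creates room for the correction. Its weight $\varepsilon$ is of order $m^{-1}$ when $a$ stays away from zero.

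**Remark 2.** Each endpoint of $I_i^*$ is the root of a monotone scalar equation involving only one-dimensional integrals. No resampling is needed.

**Remark 3.** Yoshimori and Lahiri (2014, Corollary to Theorem 4) give the bias and mean squared error of their estimator $\hat A_{i;\mathrm{gls}}$. Inserting these into a formal second-order expansion of $2z\sigma_i(\hat A_{i;\mathrm{gls}})$ produces the same term $\Gamma_i(A)$. Theorem 2 below shows that tolerating a coverage error $o(m^{-1})$ cannot reduce this term.

## 4. Optimality and the number of areas

The first result shows that neither the order in Theorem 1(iii) nor the constant in Theorem 1(iv) can be improved. The competing intervals need not be exact, equivariant or always shorter.

**Theorem 2.** *Assume R1–R2.*

*(i) Let $A\ge0$ and $A_j=A+j(1+A)m^{-1/2}$ for $j=1,2$, so that $\rho_m(A_j)\asymp\rho_m(A)$. If $I$ has coverage at least $1-\alpha$ at $(\beta,A_1)$ and at $(\beta,A_2)$, then*
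$$\max_{j=1,2}\operatorname{Ex}(I;\beta,A_j)\ge c\rho_m(A).$$

*(ii) Fix $\beta_0$ and $A_0>0$, and let*
$$\mathcal N_m=\{(\beta,A):\ |X(\beta-\beta_0)|\le m^{1/4},\ |A-A_0|\le m^{-1/4}\}.$$
*If intervals $I_m$ have coverage at least $1-\alpha-o(m^{-1})$ uniformly on $\mathcal N_m$, then*
$$\sup_{\mathcal N_m}\operatorname{Ex}(I_m;\beta,A)\ge\Gamma_i(A_0)-o(m^{-1}).$$

The next result settles the existence question for every design. It needs no regularity conditions.

**Theorem 3.** *(i) If $m\ge p+3$ and $q_i<1$, there is a nonrandomized equivariant interval that is exact and always shorter.*

*(ii) Suppose that $m\le p+2$ or $q_i=1$. If an equivariant interval has length at most $2z\sqrt{D_i}$ for every $y$, and coverage at least $1-\alpha$ for every $A>0$, then its endpoints are those of $I_i^D$ for almost every $y$.*

**Remark 4.** Use the interval of Theorem 3(i) when $m<m_0$ and $I_i^*$ otherwise. The resulting procedure is exact and always shorter whenever an equivariant interval can be. Under R1–R2 it also satisfies Theorem 1(iii)–(iv), with (iii) asserted for $m\ge m_0$. For comparison, Yoshimori and Lahiri (2014) assume $m>(p+4)/(1-q_i)$ to obtain a positive finite estimate of $A$.

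**Remark 5.** The threshold three is familiar from confidence sets for a whole mean vector. Part (i) borrows the form of the shrinkage function of Brown (1966) and Joshi (1967). Part (ii) is an analogue of Joshi (1969) and uses the method of Blyth (1951), with the priors restricted to scale mixtures of normals.

## 5. Concluding remarks

In the Fay–Herriot model, an interval can be always shorter than the direct interval and have no coverage error. Imposing both requirements changes neither the best order of the excess length at any $A\ge0$ nor its best constant at $A>0$.

We have not optimized the constants in Theorem 1, and the value of $m_0$ supplied by the proof may be large. The interval in Theorem 3(i) is only slightly shorter than the direct interval. We report no numerical study, and good tuning for moderate $m$ remains to be worked out. Exactness relies on normality at both levels and on known sampling variances.

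## Appendix A: Proofs of the theorems

We begin with three general lemmas.

**Lemma 1.** *Let $W\sim N(0,\tau I+\Sigma)$, with $\tau\ge0$ and $\Sigma$ positive semidefinite. Let $\Omega$ be a $C^1$ vector field with $\operatorname{div}\Omega=0$, such that $\Omega$ and $\nabla\Omega$ grow at most polynomially. Then*
$$E\{W'\Omega(W)-\operatorname{tr}(\Sigma\nabla\Omega(W))\}=0.$$

*Proof.* Gaussian integration by parts gives $E\,W'\Omega=\tau E\operatorname{div}\Omega+E\operatorname{tr}(\Sigma\nabla\Omega)$. ∎

**Lemma 2.** *Let $F,G:\mathbb R\to(0,1)$ be continuous and bounded away from $0$ and $1$, with $F+G<1$. Suppose that $t+\Phi^{-1}(F(t))$ and $t-\Phi^{-1}(G(t))$ are strictly increasing. Then*
$$\{t:F(t)\le\Phi(Y-t)\le1-G(t)\}=[L,U]\quad\text{with }L<U.$$
*If $Y\sim N(t,1)$, then $P(t>U)=F(t)$ and $P(t<L)=G(t)$. If*
$$\Phi^{-1}(F(t+l))+\Phi^{-1}(G(t))>-l\quad\text{for all }t,\tag{A.1}$$
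*then $U-L<l$.*

*Proof.* The endpoints are the unique solutions of $U+\Phi^{-1}(F(U))=Y$ and $L-\Phi^{-1}(G(L))=Y$. The first two assertions follow. Under (A.1), $L+l+\Phi^{-1}(F(L+l))>Y$, so $U<L+l$. ∎

For an interval $[L,U]$, a real $\mu$ and $\sigma>0$, put $\Delta=(\Delta_-,\Delta_+)=(L-\mu+z\sigma,\ U-\mu-z\sigma)$ and
$$\mathcal L=U-L-2z\sigma-\frac{\sigma}{\phi(z)}\Big\{\Phi\Big(\frac{U-\mu}\sigma\Big)-\Phi\Big(\frac{L-\mu}\sigma\Big)-\gamma\Big\}.$$
This is the regret for the usual linear loss in length and coverage [see Casella and Hwang (2012)]. If the target has conditional law $N(\mu,\sigma^2)$ given the data, with $\sigma$ nonrandom, then
$$E(U-L)-2z\sigma=E\mathcal L+\frac{\sigma}{\phi(z)}(\text{coverage}-\gamma).\tag{A.2}$$

**Lemma 3.** *We have*
$$0\le\mathcal L\le C\min\{|\Delta|^2/\sigma,\ U-L+\sigma\},\qquad \Big|\mathcal L-\frac{z|\Delta|^2}{2\sigma}\Big|\le\frac{C|\Delta|^3}{\sigma^2}.$$
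*For $0<x\le c$, we also have $\mathcal L\ge(1-Cx)\frac z{2\sigma}\sum_\pm\min(|\Delta_\pm|,x\sigma)^2$.*

*Proof.* We may take $\mu=0$ and $\sigma=1$. Then $\mathcal L$ is the integral of $|1-\phi/\phi(z)|$ over the symmetric difference of $[L,U]$ and $[-z,z]$. It also equals $f(U)+f(-L)$, where $f(t)=\int_z^t\{1-\phi/\phi(z)\}$. Here $f(z)=f'(z)=0$, $f''(z)=z$, and $f''$ and $f'''$ are bounded. This gives the displayed bounds.

On $[0,\infty)$, $f$ decreases up to $z$ and then increases, which gives the last bound when $L\le0\le U$. Otherwise $[L,U]$ misses half of $[-z,z]$, and $\mathcal L\ge f(0)>0$. ∎

### Proof of Theorem 1

*Preliminaries.* Equivariance is immediate from the construction. By R2, $\sum_{j\notin J}x_jx_j'\preceq Cm^{-1/2}X'X$. So for large $m$ we have $X_J'X_J\succeq\frac12X'X$, and
$$c(1+\tilde A)|k|^2\le k'\tilde Vk=x_i'(X_J'\tilde V^{-1}X_J)^{-1}x_i\le C(1+\tilde A)/m .$$
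Thus $|k|^2\le C/m$. Also $n=m-O(\sqrt m)$ and $d_j\asymp1$. Whatever the value of $\tilde A$, it follows that
$$0\le\lambda_j\le C,\qquad w_j\asymp1/m,\qquad 0\le\tau-A\le C(1+A)/m.\tag{A.3}$$
We condition on $y_{J_0}$ until the last step. By (3.1) and (A.3),
$$E(a-\tau)^2\le C(1+\tau)^2/m,\qquad E(a-\tau)^4\le C(1+\tau)^4/m^2.\tag{A.4}$$

Take $M\ge16$ and $m\ge M^2$, so that $\delta\le1$. From the definitions,
$$|a|\le s\le\min(b,\ell,\ell^2),\qquad \ell<1+b,\qquad \frac s{1+s}\le\omega^2=1-\frac a{\ell^2}<2 .$$
Moreover
$$\varepsilon\le8\omega^2/M,\qquad \varepsilon\le2/M.\tag{A.5}$$
Indeed, $\varepsilon=\delta^2(1+s^{-2})/M\le2/M$. If $s\ge1$, then $\omega^2\ge1/2$. If $s\le1$, then $s-a\ge\delta^2/(2s)$ gives $\omega^2\ge\delta^2/(4s^2)$.

Write
$$\psi_0=\Psi(u,\omega^2),\qquad \xi=(|u|-z)/\omega,\qquad \zeta=\min\{1,(\kappa\ell)^{-1}\}.$$
The following lemma is proved in Appendix B.

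**Lemma 4.** *The function $Q$ is even, and*
$$(1-\omega^2)h_u-uh=\psi_0-\gamma.\tag{A.6}$$
*For $\kappa\ge1$, with $\eta_1=C/\kappa+C_\kappa/M$,*
$$|Q|\le\eta_1\Big\{\frac1{1+v^2}+\frac{\bar\Phi(|\xi|)}{\omega^2}\Big\},\qquad |\partial_vQ|\le\eta_1\Big\{\frac1{1+v^2}+\frac{\phi(\xi)}{\omega^3}\Big\}.\tag{A.7}$$
*If $\ell\ge\ell_0>0$, then with $\eta_2=1/\kappa+C_{\kappa,\ell_0}/M$,*
$$|Q|\le\eta_2\{\chi(v)+\zeta\}.\tag{A.8}$$
*The constants $C$, $C_\kappa$ and $C_{\kappa,\ell_0}$ do not depend on $M$.*

We choose $\eta$ small, then $\kappa$ large, then $M$ large. The value of $\ell_0$ used in part (ii) depends only on $\alpha,\eta,\kappa$. We may therefore assume that $\eta_1$, $\eta_2$ and $1/M$ are as small as we wish in terms of $\alpha$ and $\eta$.

*The set is an interval.* For $t>0$ we have $\partial_vF_0=\kappa\phi(\xi)/\omega$. For $t<0$, $Q(t_+)$ is constant. By (A.5) and (A.7),
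$$F-\tfrac14F_0-\tfrac12\varepsilon\eta\arctan v\quad\text{is nondecreasing in }t.\tag{A.9}$$
Also $|Q(0)|\le C\eta_1$ and $Q(\infty)=0$. So the limits of $F_1$ at $\pm\infty$, and hence those of $F$, lie in $(0,1)$. Since $Q$ is even,
$$\psi(t):=1-F(t)-F(-t)=(1-\varepsilon)\psi_0+\varepsilon\Big\{\frac\gamma{1+v^2}+Q(t)\Big\}.\tag{A.10}$$
Now $\psi_0=\bar\Phi(\xi)-\bar\Phi(\xi+2z/\omega)\ge c\bar\Phi(|\xi|)$. For $\xi\ge0$ this follows from log-concavity of $\bar\Phi$, and for $\xi<0$ from $\psi_0\ge\Phi(z/\omega)-1/2$. Therefore (A.5) and (A.7) give
$$0<\psi\le2\psi_0+2\varepsilon/(1+v^2).\tag{A.11}$$
Lemma 2 now applies with $G(t)=F(-t)$. Write $[L,U]$ for the resulting interval for $\Theta$.

*Part (i).* Given $(\Theta,r)$, the coverage is $\psi(\Theta)$. By (3.2), (A.6) and (A.10),
$$\psi=\gamma+aH_t-tH-R .$$
Apply Lemma 1 to $W=(\Theta,r)$ and $\Sigma=\operatorname{diag}(0,\lambda_1,\dots,\lambda_n)$, with
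$$\Omega=\Big(-\sum_j\partial_{r_j}(w_jr_jH),\ w_1r_1H_t,\ \dots,\ w_nr_nH_t\Big).$$
This field is divergence free. The growth condition holds because, for fixed $m$, $s$ and $\omega$ are bounded away from zero. Since $\partial_{r_j}a=2w_jr_j$,
$$W'\Omega-\operatorname{tr}(\Sigma\nabla\Omega)=-t(H+2S_1H_a)+aH_t-2S_2H_{at}=\psi-\gamma\qquad\text{at }t=\Theta.$$
Hence $E\psi(\Theta)=\gamma$ for every $\tau\ge0$. The tail probabilities $EF(\Theta)$ and $EF(-\Theta)$ are equal by symmetry.

*Part (ii).* We first show that
$$U-L<C_1\ell,\tag{A.12}$$
where $C_1$ depends only on $\alpha,\eta,\kappa$. By (A.1), it suffices to prove $F(t_1)+F(t_2)\ge1$ whenever $t_1\ge t_2$ and $t_1+t_2=C_1\ell$. Let $u_j,v_j$ correspond to $t_j$. Since $|t_2|\le t_1$, (A.9) and (A.11) give
$$\begin{aligned}F(t_1)+F(t_2)-1&=F(t_2)-F(-t_1)-\psi(t_1)\\&\ge\tfrac14\{F_0(t_2)-F_0(-t_1)\}-2\psi_0(t_1)+\frac{\varepsilon}{1+v_1^2}\Big(\frac{\eta C_1}{2\kappa}-2\Big).\end{aligned}$$
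The last term is nonnegative if $C_1\ge4\kappa/\eta$. Put $x=(z-u_1)/\omega$ and $x'=(C_1-2z)/\omega$, so that $x\le-x'/2$. Both $F_0(-t_1)$ and $\psi_0(t_1)$ are at most $\Phi(x)$, while $F_0(t_2)=\Phi(x+x')$. By log-concavity,
$$\Phi(x+x')/\Phi(x)\ge\Phi(x'/2)/\Phi(-x'/2)\ge9$$
when $C_1$ is large. This proves (A.12), and it proves (ii) when $\ell\le\ell_0:=2z/C_1$.

Now let $\ell>\ell_0$. The set
$$\mathcal K=\{(p_1,p_2)\in(0,1)^2:\ \Phi^{-1}(p_1)+\Phi^{-1}(p_2)>-2z\}$$
is convex, because its lower boundary has the increasing slope $-\exp\{-2z\Phi^{-1}(p_1)-2z^2\}$. By (A.1), it suffices to show that $(F_j(t_1),F_j(t_2))\in\mathcal K$ for $j=0,1$ whenever $t_1\ge t_2$ and $t_1+t_2=2z$.

For $F_0$, the sum of the two quantiles is $2z(1-\ell)/b$, which exceeds $-2z$.

For $F_1$, write $F_1=\alpha/2+\gamma\chi(v_+)+f$. By (A.8), $|f|\le\alpha/4$. Since $(\Phi^{-1})'\ge1$,
$$\Phi^{-1}(F_1)\ge-z+\gamma\chi(v_+)+f/\phi(z)-Cf^2 .$$
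We have $|v_2|\le v_1$ and $\arctan^2v\le C\chi(v)$. Also
$$\arctan v_1+\arctan v_2\ge\frac{v_1+v_2}{1+v_1^2}\ge2z\{\zeta-\chi(v_1)\}.$$
Using (A.8) again,
$$\Phi^{-1}(F_1(t_1))+\Phi^{-1}(F_1(t_2))+2z\ge(\gamma-C\eta)\chi(v_1)+\frac{2z\eta\zeta}{\phi(z)}-C\eta_2\{\chi(v_1)+\zeta\}>0 .$$
This proves (ii).

*Distance from $I^0$.* Write $I^0=[L_0,U_0]$ and put
$$\bar p=\bar\Phi\Big(\frac{|Y|+z\ell}{1+b}\Big),\qquad \mathcal D=\max(|L-L_0|,|U-U_0|).$$
Suppose that $|F-F_0|\le\varepsilon'+\varepsilon''\bar\Phi(|u-z|/\omega)$ for $|t|\le|Y|+z+1$. We claim that, for an absolute constant $C_0$,
$$\Lambda:=C_0(\varepsilon'/\bar p+\varepsilon'')\le1\quad\Longrightarrow\quad\mathcal D\le\min(b,1)\Lambda.\tag{A.13}$$
Let $\xi_0=Y-U_0=(U_0-z\ell)/b$, so that $\bar\Phi(|\xi_0|)\ge\bar p$. Take $t=U_0\pm\min(b,1)\Lambda/(1+|\xi_0|)$. The numbers $(t-z\ell)/b$ and $Y-t$ lie on opposite sides of $\xi_0$. They are within $1/(1+|\xi_0|)$ of it, and at least $\Lambda/(1+|\xi_0|)$ apart. In this range, $\phi\asymp(1+|\xi_0|)\bar\Phi(|\xi_0|)$ and $\bar\Phi(|\cdot|)\asymp\bar\Phi(|\xi_0|)$, with absolute constants. For large $C_0$, therefore,
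$$\pm\{F_0(t)-\Phi(Y-t)\}\ge c\Lambda\bar\Phi(|\xi_0|)\ge|F(t)-F_0(t)| .$$
So the root $U$ of $F(t)=\Phi(Y-t)$ lies between the two values of $t$. The symmetry $L(Y)=-U(-Y)$ gives the same bound for $L$, proving (A.13).

By (A.7), we may always take
$$\varepsilon'=2\varepsilon,\qquad\varepsilon''=\varepsilon/\omega^2.\tag{A.14}$$
We require $M\ge16C_0$, so that $C_0\varepsilon''\le1/2$. This completes the choice of $\eta,\kappa,M$, and from now on $c$ and $C$ absorb them.

There is a second choice when $s\ge1$. Then $F_0$ and $F_1$ are $C$-Lipschitz in $u$. At $t=0$, both are within $C/\ell$ of $\alpha/2$, by $|1-\omega^2|\le1/\ell$ and (A.8) with $\ell_0=1$. So we may take $\varepsilon'=C(1+|Y|)/(ms)$ and $\varepsilon''=0$, which gives
$$\min(1,\mathcal D)\le\frac{C(1+|Y|)}{ms\bar p}\qquad(s\ge1).\tag{A.15}$$

*Part (iii), given $y_{J_0}$.* Let $\sigma=\sigma(\tau)$. We show that
$$E(U-L)-2z\sigma\le C\rho_m(\tau).\tag{A.16}$$
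If $\tau\le\delta$, then (A.12) and (A.4) give $E(U-L)\le CE\ell\le Cm^{-1/4}$, which suffices.

Let $\tau>\delta$. Given $(Y,r)$, the variable $\Theta$ is $N(\sigma^2Y,\sigma^2)$. By (A.2) and part (i), the left side of (A.16) equals $E\mathcal L$. Let $\Delta$ and $\Delta^0$ be the endpoint deviations of $[L,U]$ and $I^0$ from $\sigma^2Y\pm z\sigma$. Let $\mathcal G=\{|a-\tau|\le\tau/4\}$.

On $\mathcal G$ we have $s\asymp\tau$ and $0\le b^2-a^2\le C\delta^2/\sigma^2$. Hence
$$|b-\tau|\le|a-\tau|+C\delta/\sigma\le C\sigma(1+\tau).$$
The identity
$$\frac{\ell^2}{(1+b)^2}-\sigma^2=\frac{a-\tau}{(1+b)^2}+\frac{(b-\tau)^2}{(1+\tau)(1+b)^2}$$
then yields
$$|\Delta^0|\le C\,\frac{|b-\tau|(1+|Y|)+|a-\tau|/\sigma}{(1+\tau)^2}.$$
Since $Y\sim N(0,1+\tau)$ is independent of $r$, (A.4) gives
$$E(|\Delta^0|^2;\mathcal G)\le C/(m\tau)\le C\sigma\rho_m(\tau).\tag{A.17}$$
On $\mathcal G$ we also have, with $Z=Y/\sqrt{1+\tau}$,
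$$\bar p\ge\bar\Phi(\upsilon|Z|+C\sigma),\qquad \upsilon^2=\frac{1+\tau}{(1+3\tau/4)^2}\le1-\frac{\sigma^2}2.\tag{A.18}$$

*Case 1: $\delta<\tau\le10$.* Off $\mathcal G$, $s\le9|a-\tau|$. By (A.12), part (ii) and Lemma 3,
$$\mathcal L\le C(\sqrt s+\sigma)\le C(a-\tau)^2\tau^{-3/2},$$
and the right side has expectation at most $C\rho_m(\tau)$.

On $\mathcal G$, we have $\ell\le C\sigma$ and $\varepsilon\le C/(m\tau^2)$. If $\bar p\ge4C_0\varepsilon$, then (A.13), (A.14) and $b=\omega\ell$ give $\mathcal D^2\le C\sigma^2\{(\varepsilon/\bar p)^2+\varepsilon\}$. If $\bar p<4C_0\varepsilon$, we use $\mathcal L\le C\sigma$, which follows from (A.12). In both cases,
$$\mathcal L\le C|\Delta^0|^2/\sigma+C\sigma\{\min(1,\varepsilon/\bar p)^2+\varepsilon\}.$$
The ratio of the density of $\upsilon Z+C\sigma$ to $\phi$ is at most $\upsilon^{-1}\exp\{C^2\sigma^2/(2-2\upsilon^2)\}$, which is bounded. So (A.18) gives $P(\bar p\le x\mid r)\le Cx$ for all $x>0$, and hence $E\{\min(1,\varepsilon/\bar p)^2\mid r\}\le C\varepsilon$. Together with (A.17), this proves (A.16).

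*Case 2: $\tau>10$.* Here $\mathcal L\le C\min(1,|\Delta|)^2$ and $\rho_m(\tau)\asymp1/(m\tau)$. On $\mathcal G$ we have $\upsilon^2<1/5$, so $E(\bar p^{-4}\mid r)\le C$. By (A.15), (A.17) and the Cauchy–Schwarz inequality, $E(\mathcal L;\mathcal G)\le C/(m\tau)$.

Off $\mathcal G$ we use
$$\min(1,|\Delta|)\le C(1+|Y|)\{(1+s)^{-1}+\tau^{-1}\}.$$
This is trivial if $s<1$ or $|Y|>s$. Otherwise $\bar p\ge c$, and it follows from (A.15). Indeed, the endpoints of $I^0$ are within $C(1+|Y|)/s$ of $Y\pm z$, and the points $\sigma^2Y\pm z\sigma$ are within $C(1+|Y|)/\tau$ of $Y\pm z$.

Next, $1+s\ge c\sum_jw_jr_j^2$, which is at least $c\tau/n$ times a chi-squared variable with $n$ degrees of freedom. Thus $E(1+s)^{-4}\le C\tau^{-4}$. By (A.4), $P(\mathcal G^c)\le Cm^{-2}$. The Cauchy–Schwarz inequality now gives $E(\mathcal L;\mathcal G^c)\le C/(m\tau)$, completing the proof of (A.16).

*Part (iv), given $y_{J_0}$.* Let $\tau$ lie in a compact subset of $(0,\infty)$, on which the constants in this step may depend. Then $P(\mathcal G^c)=O(m^{-2})$. By (A.18), there is a $c\in(0,1)$ such that $E(\bar p^{-1-c}\mid r)\le C$ on $\mathcal G$. So (A.13) and (A.14) give
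$$E\min(1,\mathcal D)^2=O(m^{-1-c}).$$
On $\mathcal G$ we have $b=a+O(m^{-1})$ and $\ell^2=a+a^2+O(m^{-1})$. Hence
$$\Delta^0_\pm=(a-\tau)\Big\{\frac Y{(1+\tau)^2}\pm z\sigma'(\tau)\Big\}+O\big[(1+|Y|)\{(a-\tau)^2+m^{-1}\}\big].$$
By part (ii), $\mathcal L$ is bounded, so Lemma 3 gives
$$\mathcal L=\frac z{2\sigma}\min(1,|\Delta|)^2+O\{\min(1,|\Delta|)^3\}.$$
Combining these three displays with (A.4) and $|\Delta-\Delta^0|\le\sqrt2\,\mathcal D$,
$$E(U-L)=2z\sigma(\tau)+\frac z{\sigma(\tau)}\operatorname{Var}(a)\{(1+\tau)^{-3}+z^2\sigma'(\tau)^2\}+o(m^{-1}),\tag{A.19}$$
uniformly in $y_{J_0}$.

*Removing the conditioning.* By (A.3) and concavity of $\sigma(\cdot)$,
$$0\le\sigma(\tau)-\sigma(A)\le\min\{(\tau-A)\sigma'(A),\sqrt{\tau-A}\}\le C\rho_m(A).$$
Since $\rho_m$ is decreasing, (A.16) implies (iii).

For $A$ in a compact set, $E(\tilde A-A)^2=O(m^{-1/2})$. Omitting the areas outside $J$ changes $X'V^{-1}X$ by a relative amount $O(m^{-1/2})$. Therefore
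$$\tau-A=k'V_Jk=\nu_i+o_p(m^{-1}).$$
By eigenvalue interlacing, $\sum_j(A+d_j)^{-2}=\operatorname{tr}(V^{-2})+O(\sqrt m)$. Therefore
$$\operatorname{Var}(a\mid y_{J_0})=2(1+|k|^2)^2\sum_jw_j^2(A+d_j)^2=\frac2{\operatorname{tr}(V^{-2})}+o_p(m^{-1}).$$
Both quantities are at most $C/m$, so we may take expectations in (A.19). Since $\sigma'(A)=B_i^2/\{2\sigma(A)\}$, the result is (iv). ∎

### Proof of Theorem 2

We apply (A.2) and Lemma 3 to the posterior law of $\theta_i$ for known $(\beta,A)$.

(i) Write $\sigma_j=\sigma(A_j)$, and let $\mathcal L_j$ be the regret at $A_j$. Then $\sigma_1\asymp\sigma_2$ and $(\sigma_2-\sigma_1)^2\asymp1/\{mA_1(1+A)\}$. On the event $\mathcal H=\{|y_i-x_i'\beta|\ge\sqrt{1+A}\}$, the squared difference of the two posterior means is at least $c/\{m(1+A)\}$.

So on $\mathcal H$ the endpoint vectors of the two Bayes intervals are at squared distance at least $c/(mA_1)$. Since $1/(mA_1)\le C\sigma_1^2$, Lemma 3 gives
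$$\mathcal L_1+\mathcal L_2\ge c/(mA_1\sigma_1)\ge c\rho_m(A)\quad\text{on }\mathcal H.$$

The two laws of $(y_j)_{j\ne i}$ have bounded Kullback–Leibler divergence. Hence the integral of the minimum of their densities is at least $c$. The same lower bound holds for the two densities of $y_i$ integrated over $\mathcal H$, and so, by independence, for the two densities of $y$ over $\mathcal H$. Thus $E_{A_1}\mathcal L_1+E_{A_2}\mathcal L_2\ge c\rho_m(A)$, and (A.2) gives (i).

(ii) We use the van Trees argument [see Gill and Levit (1995)]. Below, $V,\nu_i,\Gamma_i$ and $\sigma_0=\sigma(A_0)$ are evaluated at $A_0$. Consider the submodel
$$\beta=\beta_0+\vartheta_1\sqrt{m/\nu_i}\,(X'V^{-1}X)^{-1}x_i,\qquad A=A_0+\vartheta_2,$$
dropping $\vartheta_1$ if $x_i=0$. Give $\vartheta$ a smooth prior density that is supported in $[-cm^{-1/4},cm^{-1/4}]^2$ and has Fisher information $O(\sqrt m)$. For small $c$, its support lies in $\mathcal N_m$. Let $\bar E$ denote expectation under the joint law of $(\vartheta,y)$.

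Uniformly on the support, the information in $(y_j)_{j\ne i}$ is $\{1+o(1)\}\mathcal I$, where $\mathcal I=\operatorname{diag}\{m,\operatorname{tr}(V^{-2})/2\}$. Let $\mu_\pm(\vartheta)$ be the Bayes endpoints, which depend on the data only through $y_i$. Then
$$\nabla\mu_\pm=\big(B_i\sqrt{m\nu_i},\ B_i^2(y_i-x_i'\beta)\pm z\sigma'(A)\big)',$$
and at $\vartheta=0$,
$$E(\nabla\mu_\pm'\mathcal I^{-1}\nabla\mu_\pm)=\sigma_0\Gamma_i/z\asymp m^{-1}.$$

On $\mathcal H=\{|y_i-x_i'\beta_0|\le\log m\}$, we have $|\mu_\pm(\vartheta)-\mu_\pm(0)|\le m^{-1/8}$ for large $m$. Let $\hat\mu_\pm$ be the endpoints of $I_m$ projected onto these ranges. Then $|\hat\mu_\pm-\mu_\pm|\le\min(|\Delta_\pm|,2m^{-1/8})$ on $\mathcal H$. By Lemma 3,
$$\bar E\mathcal L\ge\{1-o(1)\}\frac z{2\sigma_0}\sum_\pm\bar E\{(\hat\mu_\pm-\mu_\pm)^2;\mathcal H\}.$$

Let $f_\pm=1_{\mathcal H}\mathcal I^{-1}\nabla\mu_\pm(0)$, and let $\mathcal S$ be the $\vartheta$-gradient of the log joint density. Integration by parts in $\vartheta$ gives
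$$\bar E\{(\hat\mu_\pm-\mu_\pm)f_\pm'\mathcal S\}=\bar E(f_\pm'\nabla\mu_\pm)=\{1+o(1)\}\sigma_0\Gamma_i/z .$$
The part of $f_\pm'\mathcal S$ that comes from $(y_j)_{j\ne i}$ has second moment $\{1+o(1)\}\sigma_0\Gamma_i/z$. The parts from $y_i$ and from the prior have second moment $O(m^{-3/2}\log^2m)$.

By the Cauchy–Schwarz inequality, each term of the sum above is at least $\{1-o(1)\}\sigma_0\Gamma_i/z$. So $\bar E\mathcal L\ge\Gamma_i-o(m^{-1})$, and (A.2) completes the proof. ∎

### Proof of Theorem 3

The symbols in this proof are local to it, and constants may depend on $\alpha$, $X$ and $D$.

Let $N=m-p$. Let the $N$ columns of $K$ be an orthonormal basis of the orthogonal complement of the columns of $X$, and let $k'$ be the $i$th row of $K$. Then $|k|^2=1-q_i$ and
$$K'y=W+ek.$$
Here $e=y_i-\theta_i\sim N(0,1)$ is independent of $W\sim N(0,AI+\Sigma)$, and $\Sigma$ is known and positive semidefinite. An interval $I$ is equivariant exactly when $I-y_i$ is a function of $K'y$.

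(i) After a rotation and division by $|k|$, which rescales $A$ and $\Sigma$, we may assume that $k=(1,0,\dots,0)'$. Write $W=(t,r)$. We observe $Y=t+e$ and $r$, and $\theta_i=y_i-Y+t$. So it suffices to construct an interval for $t$.

Let $S=M+|W|^2$ with $M\ge1$, and take the divergence-free field
$$\Omega=\big(\operatorname{div}_r(S^{-2}t\,r),\ -\partial_t(S^{-2}t\,r)\big).$$
Direct calculation gives $W'\Omega=(Nt^2-|W|^2)/S^2$. Uniformly in $M$, the first and second derivatives of $\Omega$ are $O(S^{-2})$. Put
$$g=-\frac2N\{W'\Omega-\operatorname{tr}(\Sigma\nabla\Omega)\},\qquad f=\frac tS.$$
By Lemma 1, $Eg=0$ for all $A\ge0$. Since $N\ge3$,
$$f_t-g=\frac1S-\frac{2|W|^2}{NS^2}+O(S^{-2})\ge\frac1{3S}-\frac C{S^2}.$$
Also $f=O(S^{-1/2})$ and $g=O(S^{-1})$, while $f_{tt}$ and $g_t$ are $O(S^{-3/2})$. For fixed $r$, define
$$F=\frac\alpha2+\epsilon\Big(\frac f{2z}-\frac g2\Big),\qquad G=\frac\alpha2-\epsilon\Big(\frac f{2z}+\frac g2\Big).$$
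For small $\epsilon>0$, Lemma 2 applies. It yields an interval with coverage $E(1-F-G)=\gamma+\epsilon Eg=\gamma$.

A shift of $t$ by at most $2z$ changes $S$ by a bounded factor. Taylor expansion therefore gives
$$\Phi^{-1}(F(t+2z))+\Phi^{-1}(G(t))+2z\ge\frac\epsilon{\phi(z)}\Big(\frac1{3S}-\frac C{S^{3/2}}\Big)-\frac{C\epsilon^2}S .$$
The right side is positive when $M$ is large and $\epsilon$ is small. By (A.1), the interval is always shorter.

(ii) For $w=K'y$ and real $e$, put
$$\Delta(w,e)=1\{y_i-e\in I\}-1\{|e|\le z\},\qquad \mathcal J(w)=\int|\Delta|\,|\phi(e)-\phi(z)|\,de .$$
We must show that $\mathcal J=0$ almost everywhere.

The length bound gives $\int\Delta\,de\le0$, so $\mathcal J\le-\int\Delta\,\phi(e)\,de$. It also gives $\int|\Delta|\,de\le4z$. For small $x$, the set $\{e:|\phi(e)-\phi(z)|\le x\}$ has measure at most $Cx$. It follows that $\int|\Delta|\,de\le C\sqrt{\mathcal J}$.

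Let $f_0$ be a mixture of the $N(0,AI)$ densities with respect to a finite measure on $A>0$. Let $f$ be its convolution with $N(0,\Sigma)$, and put $\bar f(w)=\int f(w-ek)\phi(e)\,de$. The coverage assumption gives $\iint\Delta\,\phi(e)f(w-ek)\,de\,dw\ge0$. Therefore
$$\int\bar f\mathcal J\le\iint\Delta\,\phi(e)\{f(w-ek)-\bar f(w)\}\,de\,dw .$$
We have $\phi(e)\le\phi(x)$ for $|x|\le|e|$, and $\bar\Phi(|x|)\le C\phi(x)$. Comparing both terms in braces with $f(w)$ gives
$$\begin{aligned}\phi(e)|f(w-ek)-\bar f(w)|&\le C\int\phi(x)|k'\nabla f(w-xk)|\,dx\\&\le C\Big\{\bar f(w)\int\phi(x)\frac{(k'\nabla f)^2}f(w-xk)\,dx\Big\}^{1/2}.\end{aligned}$$
The integral $\int\bar f\mathcal J$ is finite, and convolution does not increase Fisher information. So the Cauchy–Schwarz inequality yields
$$\int\bar f\mathcal J\le C\int\frac{(k'\nabla f)^2}f\le C|k|^2\int\frac{|\nabla f_0|^2}{f_0}.\tag{A.20}$$

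If $q_i=1$, then $k=0$ and we are done. Otherwise, by Fatou's lemma, it suffices to find mixtures $f_0\le1$ that tend to $1$ pointwise while the right side of (A.20) tends to $0$.

For $N=1$, take $f_0=e^{-w^2/(2T)}$ with $T\to\infty$. The right side is then $O(T^{-1/2})$.

For $N=2$, take $f_0(w)=g(|w|^2/2)$, where
$$g(x)=\frac1{\log T}\int_1^Te^{-x/A}\frac{dA}A=\frac1{\log T}\int_{x/T}^x e^{-u}\frac{du}u,\qquad T\ge2.$$
The last integral in (A.20) equals $4\pi\int_0^\infty xg'(x)^2/g(x)\,dx$. We have $0\le-xg'(x)\le e^{-x/T}/\log T$. For $x\ge T$, we have $g(x)\ge ce^{-3x/(2T)}/\log T$. Hence
$$\int_0^T\frac{xg'^2}g\le\frac{\log\{1/g(T)\}}{\log T}\le\frac{C+\log\log T}{\log T},\qquad\int_T^\infty\frac{xg'^2}g\le\frac C{\log T}.$$
Both bounds tend to $0$ as $T\to\infty$, and $g\to1$ pointwise. ∎

## Appendix B: Proof of Lemma 4

Since $\Psi$ is even in $\mu$, $H$ is odd in $t$ and $Q$ is even.

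Put $T=1-x^2+\omega^2x^2$. The heat equation $\Psi_T=\Psi_{\mu\mu}/2$ gives
$$\frac d{dx}\Psi(xu,T)=u\Psi_\mu-(1-\omega^2)x\Psi_{\mu\mu}.$$
Integrating over $0\le x\le1$ proves (A.6).

Call a function $f(u,\omega)$ *controlled* if
$$|\partial_u^jf|\le C\{(1+u^2)^{-1}+\omega^{-1-j}(1+|\xi|)^2\phi(\xi)\},\qquad j=0,1.\tag{B.1}$$
We claim that $f$, $uf_u$ and $\omega f_\omega$ are controlled for $f=\psi_0$ and for $f=h_u$.

For $\psi_0$, this follows by direct differentiation, using $|u|\le z+2|\xi|$ and $\psi_0\le\bar\Phi(\xi)$.

For $h_u$, note that
$$|\partial_\mu^l\Psi(\mu,T)|\le C_lT^{-l/2}e^{-(|\mu|-z)^2/(4T)}\qquad(l\ge1).$$
Under the integral that defines $h$, the operator $\omega\partial_\omega$ acts as $\omega^2x^2\partial_\mu^2$, and $\omega^2x^2\le T$. Hence, for $0\le l\le3$,
$$|\partial_u^lh|+|\omega\partial_\omega\partial_u^lh|\le C\int_0^1x^lT^{-(l+1)/2}e^{-(x|u|-z)^2/(4T)}\,dx.\tag{B.2}$$
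We distinguish three cases.

*Case 1: $|u|\ge4z$.* For $x\le1/2$ we have $3/4\le T\le2$, and for $x\ge1/2$ we have $x|u|-z\ge|u|/4$. Each range contributes at most $C|u|^{-l-1}$ to (B.2), which suffices.

*Case 2: $|u|<4z$ and $\omega^2\ge1/2$.* Here $T\ge1/2$, so (B.2) is bounded.

*Case 3: $|u|<4z$ and $\omega^2<1/2$.* Since $T\ge1-x^2$, (B.2) with $l=0$ shows that $h$ and $\omega h_\omega$ are bounded. By (A.6), $h_u=(\psi_0-\gamma+uh)/(1-\omega^2)$. So $h_u$ and $\omega h_{u\omega}$ are bounded. Differentiating again gives
$$|h_{uu}|\le C(1+|\partial_u\psi_0|),$$
$$|h_{uuu}|+|\omega h_{uu\omega}|\le C(1+|\partial_u\psi_0|+|\partial_u^2\psi_0|+|\omega\partial_\omega\partial_u\psi_0|).$$
This proves the claim.

Next, $\partial_as=a/s$ and $\partial_a(s-a)=-(s-a)/s$. Since $b^2=(s-a)+s^2$, the logarithmic derivatives of $\ell,b,\omega$ and $\varepsilon$ with respect to $a$ are bounded by $C/s$. At fixed $t$,
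$$\partial_af(u,\omega)=-\frac{\ell_a}\ell\,uf_u+\frac{\omega_a}\omega\,\omega f_\omega.$$
Apply this to
$$tH-\gamma=(1-\varepsilon)\{(1-\omega^2)h_u-\psi_0\}-\frac{\varepsilon\gamma}{1+v^2},$$
$$H_t=\frac1{\ell^2}\Big\{(1-\varepsilon)h_u+\frac{\varepsilon\gamma(1-v^2)}{\kappa^2(1+v^2)^2}\Big\}.$$
It follows that
$$s\,tH_a\ \text{ and }\ s\ell^2H_{at}\ \text{ are controlled, with a constant }C_\kappa.\tag{B.3}$$
By (A.3), $S_1+S_2\le C(1+s)/m$. Also
$$\frac{1+s}{ms}(1+\ell^{-2})=\frac{1+s^{-1}+s^{-2}}m\le\frac{2\varepsilon}M .$$
So $R/\varepsilon$ satisfies (B.1) with constant $C_\kappa/M$.

For $j=0,1$,
$$\omega^{-1-j}(1+|\xi|)^2\phi(\xi)\le\frac C{1+u^2}+\omega^{-2-j}\frac{\phi(\xi)}{1+|\xi|}.$$
If $(1+|\xi|)^3\le1/\omega$, the second term on the right suffices. Otherwise the left side is at most $(1+|\xi|)^8\phi(\xi)\le C/(1+u^2)$. Since $\phi(\xi)/(1+|\xi|)\le\bar\Phi(|\xi|)$, the function $R/\varepsilon$ satisfies (A.7) with coefficient $C_\kappa/M$.

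Because $|a|/\ell^2\le\min(1,1/\ell)$, the first term of (3.2) is at most $\zeta/\{\kappa(1+v^2)\}$ in absolute value. Its $v$-derivative is at most $C$ times that bound. This proves (A.7).

Finally, let $\ell\ge\ell_0$, and let $C$ depend also on $\kappa$ and $\ell_0$. Then $s$ and $\omega$ are bounded below, so (B.3) gives $|H_{at}|\le C/(s\ell^2)$ and $|tH_a|\le C/s$. Since $H_a$ vanishes at $t=0$, we also have $|tH_a|\le Cu^2/s$. Therefore
$$|R|\le\frac Cm\{\min(1,u^2)+\ell^{-2}\}\le\frac{C\varepsilon}M\{\chi(v)+\zeta\}.$$
Adding the bound on the first term of (3.2) proves (A.8). ∎

## References

Barbour, A. D. (1990). Stein's method for diffusion approximations. *Probab. Theory Related Fields* **84** 297–322.

Basu, R., Ghosh, J. K. and Mukerjee, R. (2003). Empirical Bayes prediction intervals in a normal regression model: Higher order asymptotics. *Statist. Probab. Lett.* **63** 197–203.

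Blyth, C. R. (1951). On minimax statistical decision procedures and their admissibility. *Ann. Math. Statist.* **22** 22–42.

Brown, L. D. (1966). On the admissibility of invariant estimators of one or more location parameters. *Ann. Math. Statist.* **37** 1087–1136.

Burris, K. and Hoff, P. (2020). Exact adaptive confidence intervals for small areas. *J. Surv. Stat. Methodol.* **8** 206–230.

Casella, G. and Hwang, J. T. G. (2012). Shrinkage confidence procedures. *Statist. Sci.* **27** 51–60.

Chatterjee, S., Lahiri, P. and Li, H. (2008). Parametric bootstrap approximation to the distribution of EBLUP and related prediction intervals in linear mixed models. *Ann. Statist.* **36** 1221–1245.

Chen, Y., Hirose, M. Y. and Lahiri, P. (2024). Impact of existence and nonexistence of pivot on the coverage of empirical best linear prediction intervals for small areas. arXiv:2410.11238.

Cox, D. R. (1975). Prediction intervals and empirical Bayes confidence intervals. In *Perspectives in Probability and Statistics* (J. Gani, ed.) 47–55. Academic Press, London.

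Datta, G. S., Ghosh, M., Smith, D. D. and Lahiri, P. (2002). On an asymptotic theory of conditional and unconditional coverage probabilities of empirical Bayes confidence intervals. *Scand. J. Stat.* **29** 139–152.

Fay, R. E. and Herriot, R. A. (1979). Estimates of income for small places: An application of James–Stein procedures to census data. *J. Amer. Statist. Assoc.* **74** 269–277.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

Hall, P. and Maiti, T. (2006). On parametric bootstrap methods for small area prediction. *J. R. Stat. Soc. Ser. B* **68** 221–238.

He, K. (1992). Parametric empirical Bayes confidence intervals based on James–Stein estimator. *Statist. Decisions* **10** 121–132.

Hirose, M. Y. (2017). Non-area-specific adjustment factor for second-order efficient empirical Bayes confidence interval. *Comput. Statist. Data Anal.* **116** 67–78.

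Joshi, V. M. (1967). Inadmissibility of the usual confidence sets for the mean of a multivariate normal population. *Ann. Math. Statist.* **38** 1868–1875.

Joshi, V. M. (1969). Admissibility of the usual confidence sets for the mean of a univariate or bivariate normal population. *Ann. Math. Statist.* **40** 1042–1067.

Morris, C. N. (1983). Parametric empirical Bayes inference: Theory and applications. *J. Amer. Statist. Assoc.* **78** 47–55.

Prasad, N. G. N. and Rao, J. N. K. (1990). The estimation of the mean squared error of small-area estimators. *J. Amer. Statist. Assoc.* **85** 163–171.

Sen, A., Hirose, M. Y. and Lahiri, P. (2025). Reconciliation of Bayes and empirical Bayes interval estimation with application to small area estimation. arXiv:2511.13037.

Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

Wijsman, R. A. (1958). Incomplete sufficient statistics and similar tests. *Ann. Math. Statist.* **29** 1028–1045.

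Yoshimori, M. and Lahiri, P. (2014). A second-order efficient empirical Bayes confidence interval. *Ann. Statist.* **42** 1233–1261.
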